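\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\msC}{\mathscr{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{ctex}[thm]{Counterexample}
\numberwithin{equation}{section}

\begin{document}
\title[Heat equation with a nonlocal term]{Null controllability and unique continuation for the heat equation with a nonlocal term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular the kernel of a spatially nonlocal term must be for the heat equation to remain null controllable. Suppose that the derivatives of order $k$ of the kernel in the integration variable are $O\big((Ak\log^s k)^k\big)$. If $s<1$, which includes all analytic kernels, null controllability holds from every open set in every time, with no condition at the boundary and no regularity in time. If $s=1$, unique continuation still holds, but in every dimension $d\ge2$ we construct a kernel for which null controllability fails in every time. This answers questions left open by the work of Fern\'andez-Cara, L\"u and Zuazua.
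\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

By the theorems of Lebeau--Robbiano \cite{LR95} and Fursikov--Imanuvilov \cite{FI96}, the heat equation on a bounded domain can be driven to rest in any positive time by a control acting on any open set. The method of \cite{FI96} also allows bounded potentials, because a Carleman estimate absorbs \textbf{local} terms of lower order.

This mechanism is lost when the equation contains an integral term
\begin{equation}\label{eq:nonlocal}
\int_\Omega K(t,x,\xi)\,y(t,\xi)\,d\xi ,
\end{equation}
as it does in models of nonlocal competition or of mean-field coupling. Such a term compares the solution at points where the Carleman weight has very different sizes. It cannot be absorbed, even when $K$ is small and smooth.

The problem was taken up by Fern\'andez-Cara, L\"u and Zuazua \cite{FLZ16}. They proved null controllability for time-independent kernels under two hypotheses. The first is an analyticity condition, which gives unique continuation for the adjoint equation. The second is that the coefficients of the kernel in the Dirichlet eigenbasis decay exponentially, at a sufficiently fast rate, so that a compactness argument applies. This second hypothesis forces the kernel to vanish on the boundary in one variable. It therefore excludes examples as simple as $K(x,\xi)=e^{-|x-\xi|^2}$. Lissy and Zuazua \cite{LZ18} extended the approach to systems.

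In another direction, Biccari and Hern\'andez-Santamar\'ia \cite{BH19} treated bounded kernels that vanish like $\exp(-C/(t(T-t)))$ at both ends of the time interval, a condition which no nonzero time-independent kernel satisfies. Kernels of rank one were studied by Micu and Takahashi \cite{MT18} in one dimension, and the mean-value term by Hern\'andez-Santamar\'ia and Le Balc'h \cite{HL21}. Some hypothesis is needed, since unique continuation can fail for smooth kernels; see the example of P.~G\'erard reported in \cite{FLZ16}.

These works leave two questions open.
\begin{itemize}
\item[\textbf{(Q1)}] Is analyticity of the kernel enough by itself, without a spectral condition or decay in time?
\item[\textbf{(Q2)}] For a non-analytic kernel, is unique continuation the only obstruction to null controllability?
\end{itemize}
We show that the answer to \textbf{(Q1)} is yes and that the answer to \textbf{(Q2)} is no, and we locate the regularity at which the behavior changes. To our knowledge, neither question had been settled.

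The positive result starts from an observation used qualitatively in \cite{FLZ16}: on the control region the nonlocal term can be read off from the equation, and analyticity then determines it everywhere. We make this quantitative, in a negative norm in time. This gives an interpolation inequality on each short time interval, and we sum these inequalities by the telescoping method of Miller \cite{Mil10}, Phung--Wang \cite{PW13} and Apraiz--Escauriaza--Wang--Zhang \cite{AEWZ14}. For the negative result, we cut off whispering gallery modes of the ball and use the kernel to turn them back into exact eigenfunctions.

\subsection{Main results}

Let $\Omega\subset\R^d$ be a bounded connected open set with $C^2$ boundary, let $\omega\subset\Omega$ be open and nonempty, and let $T>0$. We study
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t y-\Delta y+b(t,x)y+\displaystyle\int_\Omega K(t,x,\xi)\,y(t,\xi)\,d\xi=\one_\omega v&\text{in }(0,T)\times\Omega,\\
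y=0&\text{on }(0,T)\times\partial\Omega,\\
y(0)=y_0\in L^2(\Omega),
\end{cases}
\end{equation}
with real coefficients and a control $v\in L^2((0,T)\times\omega)$. Fix a connected open set $U\supset\overline\Omega$, and for $s\ge0$ put
\[
w_s(k)=k\log^s(e+k).
\]
Our assumptions involve constants $M,A>0$, and we use the convention $0^0=1$.
\begin{itemize}
\item[\textbf{(A1)}] $\|b\|_{L^\infty}\le M$.
\item[\textbf{(A2)$_s$}] $K$ is measurable on $(0,T)\times\Omega\times U$. For almost every $t$, the map $\xi\mapsto K(t,\cdot,\xi)$ is smooth from $U$ to $L^2(\Omega)$, and
\begin{equation}\label{eq:class}
\|\partial_\xi^\alpha K(t,\cdot,\xi)\|_{L^2(\Omega)}\le M\big(A\,w_s(|\alpha|)\big)^{|\alpha|}
\qquad\text{for all }\xi\in U\text{ and all }\alpha .
\end{equation}
\end{itemize}
The case $s=0$ is analyticity in $\xi$. The class is quasi-analytic exactly when $s\le1$. No regularity in $t$ or $x$ is assumed.

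The system \eqref{eq:main} is \emph{null controllable} if for every $y_0$ some control gives $y(T)=0$. It is \emph{approximately controllable} if for every $y_0$ the reachable states $y(T)$ are dense in $L^2(\Omega)$.

\begin{thm}\label{thm:positive}
There is $A_*=A_*(\Omega,\omega,U)>0$ with the following property. Assume \textbf{\textup{(A1)}} and \textbf{\textup{(A2)$_s$}}, where either $0\le s<1$, or $s=1$ and $A\le A_*$. Then \eqref{eq:main} is null controllable for every $T>0$. For $T\le1$ the control can be chosen with
\[
\|v\|_{L^2}\le e^{C/T^4}\|y_0\|,
\qquad\text{and}\qquad
\|v\|_{L^2}\le e^{C/T}\|y_0\|\quad\text{if }s=0 .
\]
Here $C$ depends only on $\Omega,\omega,U,M,A,s$.
\end{thm}

The next theorem shows that only the value of $A_*$ can be improved.

\begin{thm}\label{thm:critical}
\begin{itemize}
\item[(1)] Under \textbf{\textup{(A1)}} and \textbf{\textup{(A2)$_1$}}, with any $A$, the system \eqref{eq:main} is approximately controllable for every $T>0$.
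\item[(2)] Let $d\ge2$, $\Omega=B(0,1)$, $\omega=B(0,1/100)$, $U=B(0,2)$ and $b=0$. There is $A=A(d)$ such that, for every $M>0$, some time-independent kernel satisfies \textbf{\textup{(A2)$_1$}} and makes \eqref{eq:main} fail to be null controllable for every $T>0$.
\end{itemize}
\end{thm}

Since Theorem \ref{thm:positive} needs no regularity in $(t,x)$, it applies to the linearizations of nonlinear problems.

\begin{cor}\label{cor:semilinear}
Let $g\in C^1(\R^2)$ have bounded gradient. Let $K=K(x,\xi)$ be a kernel as in Theorem \ref{thm:positive}, and write $\mathbf Ky=\int_\Omega K(\cdot,\xi)y(\xi)\,d\xi$. Consider
\[
\partial_t y-\Delta y+g(y,\mathbf Ky)=\one_\omega v
\]
with Dirichlet boundary conditions. For every $T>0$, every $y_0\in L^2(\Omega)$ and every solution $\bar y$ with zero control, there is a control for which $y(0)=y_0$ and $y(T)=\bar y(T)$.
\end{cor}

\begin{rmk}
(1) Theorem \ref{thm:positive} covers $K=a(t,x)\,k(x-\xi)$ with $a\in L^\infty$ and $k$ real analytic on $\R^d$, for example a Gaussian. For analytic kernels the cost $e^{C/T}$ has the same form as for the heat equation.\\
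(2) For $s>1$ even approximate controllability can fail; see Counterexample \ref{ctex:rough}. So the threshold is $s=1$ for both notions, and they separate at the threshold.\\
(3) We do not find the critical value of $A$ when $s=1$, and Theorem \ref{thm:critical}(2) does not cover $d=1$. Our results concern classes of kernels; they give no criterion for an individual rough kernel.
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:QUC} passes to the adjoint equation and proves a quantitative unique continuation principle for its nonlocal term. It also contains the proof of Theorem \ref{thm:critical}(1). In Section \ref{sec:single} we remove the nonlocal term on one time interval. Section \ref{sec:all} sums over the intervals and proves Theorem \ref{thm:positive} and Corollary \ref{cor:semilinear}. The kernel of Theorem \ref{thm:critical}(2) is built in Section \ref{sec:critical}, using a cut-off function constructed in the Appendix.

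\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|$ is the norm of $L^2(\Omega)$. The Euclidean norm on $\R^d$ or $\C^d$ is $|\cdot|$, and $B(x,r)$ is the open ball in $\R^d$.
\item $C$ and $c$ are positive constants that may change from line to line. In Sections \ref{sec:QUC}--\ref{sec:all} they depend only on $\Omega,\omega,U,M,A,s$. In Section \ref{sec:critical} and the Appendix they depend only on $d$.
\item $\rho\in C_c^\infty(B(0,1))$ is a fixed radial probability density, and $\rho_\sigma=\sigma^{-d}\rho(\cdot/\sigma)$.
\item All parabolic equations on $\Omega$ carry Dirichlet boundary conditions.
\end{itemize}

\section{The quantitative unique continuation principle}\label{sec:QUC}

We begin with the known estimate for the local equation.

\begin{thm}[\cite{FI96,FZ00}]\label{thm:local}
Let $0<\tau\le1$ and $\|b\|_{L^\infty}\le M$. Every solution of $\partial_tu-\Delta u+bu=0$ on $(0,\tau)\times\Omega$ with $u(0)\in L^2(\Omega)$ satisfies
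\[
\|u(\tau)\|\le e^{C/\tau}\|u\|_{L^2((0,\tau)\times\omega)},\qquad C=C(\Omega,\omega,M).
\]
\end{thm}

Our assumptions are invariant under $t\mapsto T-t$. After this change of variable, the adjoint of \eqref{eq:main} takes the form
\begin{equation}\label{eq:adjoint}
\partial_tz-\Delta z+bz+F=0,\qquad F(t,\xi)=\int_\Omega K(t,x,\xi)\,z(t,x)\,dx .
\end{equation}
The integral operator is bounded on $L^2(\Omega)$ by $M|\Omega|^{1/2}$. Hence \eqref{eq:adjoint} is well posed, and
\begin{equation}\label{eq:energy}
\|z(t_2)\|\le C_0\|z(t_1)\|\qquad\text{for }0\le t_2-t_1\le1 .
\end{equation}
By the usual duality (see \cite[Section 2.3]{Cor07}), null controllability with $\|v\|_{L^2}\le C_T\|y_0\|$ is equivalent to
\begin{equation}\label{eq:obs}
\|z(T)\|\le C_T\|z\|_{L^2((0,T)\times\omega)}\qquad\text{for all solutions of \eqref{eq:adjoint}},
\end{equation}
and null controllability always implies such a bound for some $C_T$. Approximate controllability is equivalent to unique continuation: $z=0$ on $(0,T)\times\omega$ implies $z(0)=0$.

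The function $F(t,\cdot)$ inherits the regularity of the kernel. Define
\[
\msC_s(A)=\big\{f\in C^\infty(U):\ |\partial^\alpha f|\le\big(A\,w_s(|\alpha|)\big)^{|\alpha|}\text{ on }U\text{ for all }\alpha\big\}.
\]
Then \eqref{eq:class} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Fclass}
F(t,\cdot)\in M\|z(t)\|\,\msC_s(A)\qquad\text{for almost every }t.
\end{equation}

Outside the quasi-analytic range this information is of no use.

\begin{ctex}\label{ctex:rough}
Let $s>1$ and $\Omega\setminus\overline\omega\ne\varnothing$. Since $\sum_{k\ge1}1/w_s(k)<\infty$, the Denjoy--Carleman theorem \cite[Section 1.3]{Hor90} provides a nonzero $\varphi\in C_c^\infty(\Omega\setminus\overline\omega)$ with $|\partial^\alpha\varphi|\le(A'w_s(|\alpha|))^{|\alpha|}$ for some $A'$. Take $b=0$ and
\[
K(x,\xi)=\|\varphi\|^{-2}\varphi(x)\,\Delta\varphi(\xi).
\]
This kernel satisfies \textbf{(A2)$_s$}, and $z(t)\equiv\varphi$ is a solution of \eqref{eq:adjoint} that vanishes on $\omega$. Thus \eqref{eq:main} is neither approximately nor null controllable.
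\end{ctex}

For $s=1$ the qualitative argument of \cite{FLZ16} still works.

\begin{proof}[Proof of Theorem \ref{thm:critical}(1)]
If $z=0$ on $(0,T)\times\omega$, the equation shows that $F(t,\cdot)=0$ on $\omega$ for almost every $t$. Since $\sum_{k\ge1}1/w_1(k)=\infty$, we may apply the Denjoy--Carleman theorem along segments in the connected set $U$. By \eqref{eq:Fclass}, it gives $F=0$. Theorem \ref{thm:local} now yields $z(t)=0$ for all $t>0$, and $z(0)=0$ by continuity.
\end{proof}

Null controllability requires a rate. Fix a ball $B_0=B(x_0,r_0)$ with $r_0\le1$ and $B(x_0,2r_0)\subset\omega$.

\begin{Def}[QUC]
The class $\msC_s(A)$ has \underline{quantitative unique continuation with exponent} $\gamma$ if there are $C,c>0$ such that, for all $f\in\msC_s(A)$ and $\ell\ge0$,
\begin{equation}\label{eq:QUC}
\sup_{B_0}|f|\le e^{-\ell}\quad\Longrightarrow\quad\sup_\Omega|f|\le C\exp(-c\,\ell^\gamma).
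\end{equation}
\end{Def}

Estimates of this type go back to Bang \cite{Ban53}; see also \cite{NSV04}. We give a direct proof of the version we need.

\begin{thm}\label{thm:QUC}
There is $A_*=A_*(\Omega,\omega,U)>0$ such that $\msC_s(A)$ has QUC
\begin{itemize}
\item[(1)] with $\gamma=1$, if $s=0$;
\item[(2)] with $\gamma=3/4$, if $0<s<1$, or if $s=1$ and $A\le A_*$.
\end{itemize}
\end{thm}

\begin{proof}
As $U$ is connected and $\overline\Omega\subset U$ is compact, there are $D>0$ and $h_0\in(0,r_0]$ with the following property. Every point of $\Omega$ is joined to $x_0$ by a path in $U$ of length at most $D$ whose distance from $\partial U$ exceeds $2h_0$. Since $|f|\le1$, it suffices to prove \eqref{eq:QUC} for large $\ell$. Set
\[
h=\min\big\{h_0,\ \big(2e^4dA\log^s(e+\ell)\big)^{-1}\big\}.
\]

\begin{claim}\label{claim:step}
Let $B(x,2h)\subset U$ and $100\le\ell'\le\ell$. If $|f|\le e^{-\ell'}$ on $B(x,h)$, then $|f|\le e^{-\ell'/2}$ on $B(x,2h)$.
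\end{claim}

\begin{proof}[Proof of Claim \ref{claim:step}]
Let $n=\lfloor\ell'/3\rfloor$, and let $p$ be the Taylor polynomial of $f$ at $x$ of degree $n-1$. Using $n!\ge(n/e)^n$, on $B(x,2h)$ we have
\[
|f-p|\le\frac{(2hd)^n\big(Aw_s(n)\big)^n}{n!}\le\big(2e\,dAh\log^s(e+\ell)\big)^n\le e^{-3n}.
\]
Hence $|p|\le2e^{-3n}$ on $B(x,h)$. Chebyshev's inequality for polynomials, applied on each line through $x$, gives $|p|\le4^n\cdot2e^{-3n}$ on $B(x,2h)$. Therefore $|f|\le3e^{-1.6n}$ on this ball, and $3e^{-1.6n}\le e^{-\ell'/2}$ because $\ell'\ge100$.
\end{proof}

Along one of the paths above, choose points $x_0,x_1,\dots,x_J$ with $|x_{i+1}-x_i|\le h$ and $J\le1+D/h$. Then $B(x_{i+1},h)\subset B(x_i,2h)$. Applying the claim $J$ times gives
\[
|f(x_J)|\le\exp(-2^{-J}\ell),
\]
provided that $2^{-J}\ell\ge100$. By the choice of $h$,
\[
2^{-J}\ell\ge2^{-1-D/h_0}\,\ell\,\exp\big(-C_1A\log^s(e+\ell)\big),\qquad C_1=2e^4dD\log2 .
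\]
Put $A_*=1/(4C_1)$. For $\ell\ge1$, the right-hand side is at least $c\ell$ in case (1) and at least $c\ell^{3/4}$ in case (2). In particular it exceeds $100$ for large $\ell$, and \eqref{eq:QUC} follows.
\end{proof}

\section{A single time scale: removing the nonlocal term}\label{sec:single}

In this section and the next, we assume the hypotheses of Theorem \ref{thm:positive}, and $\gamma\in\{3/4,1\}$ is the exponent given by Theorem \ref{thm:QUC}.

\begin{thm}\label{thm:single}
There is $C_2\ge1$ with the following property. Let $z$ solve \eqref{eq:adjoint}, let $[t_0,t_0+\tau]\subset[0,T]$ with $0<\tau\le1$, and put $a=1/\tau$. Then
\begin{equation}\label{eq:single}
\|z(t_0+\tau)\|\le e^{-a}\|z(t_0)\|+\exp\big(C_2\,a^{1/\gamma}\big)\,\|z\|_{L^2((t_0,t_0+\tau)\times\omega)} .
\end{equation}
\end{thm}

\begin{proof}
We may assume $t_0=0$ and $\|z(0)\|=1$, so that $\|z(t)\|\le C_0$ on $[0,\tau]$. Write
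\[
\varepsilon=\|z\|_{L^2((0,\tau)\times\omega)}=\tau e^{-\ell}.
\]
If $\varepsilon=0$, the proof of Theorem \ref{thm:critical}(1) shows that $z(\tau)=0$, so we take $\ell$ finite. In Steps 1--3 we also assume $\ell\ge0$. Fix $\eta\in C_c^\infty((0,\tau))$ with $0\le\eta\le1$, $\eta=1$ on $[\tau/4,3\tau/4]$ and $|\eta'|\le C/\tau$.

\medskip
\noindent\textbf{(Step 1: the nonlocal term is small in a negative norm.)}\\
Let $\zeta\in H^1(\R)$ be real with $\|\zeta\|_{H^1}\le1$, and put
\[
f(\xi)=\int\eta(t)\zeta(t)F(t,\xi)\,dt .
\]
By \eqref{eq:Fclass}, $f\in MC_0\,\msC_s(A)$. For $\xi\in B_0$ and $0<\sigma\le r_0$, we test \eqref{eq:adjoint} against $\eta(t)\zeta(t)\rho_\sigma(\xi-x)$, which is supported in $(0,\tau)\times\omega$. This gives
\[
(f*\rho_\sigma)(\xi)=\iint z(t,x)\Big[(\eta\zeta)'\,\rho_\sigma(\xi-x)+\eta\zeta\,\big((\Delta\rho_\sigma)(\xi-x)-b\,\rho_\sigma(\xi-x)\big)\Big]dx\,dt .
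\]
By the Cauchy--Schwarz inequality,
\[
|(f*\rho_\sigma)(\xi)|\le C\tau^{-1}\sigma^{-2-d/2}\varepsilon=C\sigma^{-2-d/2}e^{-\ell}.
\]
The bound on $\nabla f$ gives $|f-f*\rho_\sigma|\le C\sigma$ on $B_0$. Choosing $\sigma=r_0e^{-\ell/(3+d/2)}$, we find
\[
\sup_{B_0}|f|\le Ce^{-\ell/(3+d/2)}.
\]
We apply Theorem \ref{thm:QUC} to $f/C$, with $C\ge MC_0$, and obtain $\sup_\Omega|f|\le\delta$, where
\[
\delta=C\exp(-c\,\ell^\gamma).
\]
The constants do not depend on $\zeta$. Taking the supremum over $\zeta$ gives
\begin{equation}\label{eq:negative}
\|\eta F(\cdot,\xi)\|_{H^{-1}(\R)}\le\delta\qquad\text{for every }\xi\in\Omega .
\end{equation}

\medskip
\noindent\textbf{(Step 2: the response to the nonlocal term is small.)}\\
Let $u_0$ solve $\partial_tu_0-\Delta u_0=-\eta F$ on $\R\times\Omega$, with $u_0=0$ for $t\le0$. The Dirichlet Laplacian has a positive lowest eigenvalue, so
\[
\|(i\theta-\Delta)^{-1}\|_{L^2\to L^2}\le C(1+\theta^2)^{-1/2}\qquad\text{for }\theta\in\R.
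\]
Plancherel's theorem in time and \eqref{eq:negative} give $\|u_0\|_{L^2(\R\times\Omega)}\le C\delta$.

Next let $u$ solve $\partial_tu-\Delta u+bu=-\eta F$ on $(0,\tau)\times\Omega$, with $u(0)=0$. The difference $u-u_0$ has zero initial value and satisfies
\[
(\partial_t-\Delta+b)(u-u_0)=-bu_0.
\]
The energy estimate therefore yields
\begin{equation}\label{eq:response}
\|u\|_{L^2((0,\tau)\times\Omega)}\le C\delta .
\end{equation}

\medskip
\noindent\textbf{(Step 3: apply the local observability estimate.)}\\
On $(\tau/4,3\tau/4)$ we have $\eta=1$, so there $z-u$ solves the local equation $(\partial_t-\Delta+b)(z-u)=0$. For $t\in[\tau/2,3\tau/4]$, we apply Theorem \ref{thm:local} on $(\tau/4,t)$. With \eqref{eq:response}, this gives
\[
\|(z-u)(t)\|\le e^{C/\tau}(\varepsilon+C\delta).
\]
Integrate over these $t$ and use \eqref{eq:response} once more. By \eqref{eq:energy},
\[
\|z(\tau)\|\le C\tau^{-1/2}\|z\|_{L^2((\tau/2,3\tau/4)\times\Omega)}\le e^{C/\tau}(\varepsilon+\delta).
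\]
Since $\varepsilon\le e^{-\ell}$, we have shown that
\begin{equation}\label{eq:interp}
\|z(\tau)\|\le\exp\big(Ca-c\,\ell^\gamma\big)\qquad\text{whenever }\ell\ge0 .
\end{equation}

\medskip
\noindent\textbf{(Step 4: pass to the additive form.)}\\
Let $\ell_*=\big((C+1)a/c\big)^{1/\gamma}$, with the constants of \eqref{eq:interp}. If $\ell\ge\ell_*$, then $\|z(\tau)\|\le e^{-a}$. If $\ell<\ell_*$, then $\varepsilon>e^{-\ell_*}/a$, and hence
\[
\|z(\tau)\|\le C_0\le C_0\,a\,e^{\ell_*}\varepsilon\le\exp\big(C_2a^{1/\gamma}\big)\,\varepsilon .
\]
In both cases \eqref{eq:single} holds.
\end{proof}

\section{All time scales: proof of the null controllability}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
We prove \eqref{eq:obs}. If $T>1$, it is enough to observe on $(T-1,T)$, so we assume $T\le1$.

Choose positive numbers $\tau_0,\tau_1,\dots$ with sum $T$. Put $t_0=T$, $t_{j+1}=t_j-\tau_j$ and $a_j=1/\tau_j$. With $\varepsilon=\|z\|_{L^2((0,T)\times\omega)}$, Theorem \ref{thm:single} gives
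\[
\|z(t_j)\|\le e^{-a_j}\|z(t_{j+1})\|+\exp\big(C_2a_j^{1/\gamma}\big)\,\varepsilon .
\]
We iterate this inequality. The remainder tends to zero, because $\|z(t_j)\|\le C_0\|z(0)\|$ and $a_j\ge1$. Thus
\begin{equation}\label{eq:sum}
\|z(T)\|\le\varepsilon\sum_{j\ge0}e^{E_j},\qquad E_j=C_2a_j^{1/\gamma}-\sum_{i<j}a_i .
\end{equation}
It remains to choose the lengths $\tau_j$.

\begin{itemize}
\item If $\gamma=3/4$, take $\tau_j=6T/(\pi^2(j+1)^2)$. Then
\[
E_j\le C(j+1)^{8/3}T^{-4/3}-\frac{j^3}{2T}.
\]
For a large constant $C'$, we have $E_j\le-j^3/4$ when $j\ge C'/T$, and $E_j\le CT^{-4}$ when $j<C'/T$. So the sum in \eqref{eq:sum} is at most $e^{C/T^4}$.

\item If $\gamma=1$, define $\kappa\in(0,1)$ by $\kappa/(1-\kappa)=C_2+1$, and take $\tau_j=T(1-\kappa)\kappa^j$. Then
\[
\sum_{i<j}a_i=(C_2+1)(a_j-a_0),\qquad\text{so}\qquad E_j=(C_2+1)a_0-a_j .
\]
Since $a_j\ge\kappa^{-j}$ and $a_0\le C/T$, the sum in \eqref{eq:sum} is at most $e^{C/T}$.
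\end{itemize}
This proves \eqref{eq:obs} with the stated constants.
\end{proof}

The nonlinear statement follows by the standard fixed point argument, as in \cite{FPZ95}.

\begin{proof}[Proof of Corollary \ref{cor:semilinear}]
Let $Q=(0,T)\times\Omega$. For $u\in L^2(Q)$, define
\[
(b_u,a_u)=\int_0^1\nabla g\big(\bar y+\theta u,\ \mathbf K\bar y+\theta\mathbf Ku\big)\,d\theta .
\]
The potential $b_u$ and the kernel $a_u(t,x)K(x,\xi)$ satisfy \textbf{(A1)} and \textbf{(A2)$_s$}, with the same $A$ as $K$ and with a constant $M$ independent of $u$. Let $\Phi(u)$ be the set of solutions $\tilde u$ of
\[
\partial_t\tilde u-\Delta\tilde u+b_u\tilde u+a_u\mathbf K\tilde u=\one_\omega v,\qquad
\tilde u(0)=y_0-\bar y(0),\qquad\tilde u(T)=0,
\]
for which $\|v\|_{L^2}\le R$.

By Theorem \ref{thm:positive}, we can fix $R$ so that $\Phi(u)$ is nonempty for every $u$. The sets $\Phi(u)$ are convex. They are uniformly bounded in $L^2(0,T;H_0^1)\cap H^1(0,T;H^{-1})$, so they lie in one compact convex subset of $L^2(Q)$.

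The graph of $\Phi$ is closed. Indeed, suppose that $u_n\to u$ and $\tilde u_n\to\tilde u$ in $L^2(Q)$, with $\tilde u_n\in\Phi(u_n)$. Along a subsequence, the coefficients converge boundedly almost everywhere, the controls converge weakly, and $\tilde u_n$ converges weakly in the space above. Hence $\tilde u\in\Phi(u)$.

Kakutani's theorem now gives $u\in\Phi(u)$. The function $y=\bar y+u$ solves the nonlinear equation and satisfies $y(0)=y_0$ and $y(T)=\bar y(T)$.
\end{proof}

\section{The critical class: whispering gallery modes}\label{sec:critical}

\begin{proof}[Proof of Theorem \ref{thm:critical}(2)]
We construct eigenfunctions of the adjoint operator with eigenvalue $O(m^2)$ and size $O(e^{-cm^3})$ on $\omega$. Throughout, $m$ is a sufficiently large integer.

\medskip
\noindent\textbf{(Step 1: eigenfunctions of the ball.)}\\
Let $\nu=m+d/2-1$, let $j_{\nu,1}<j_{\nu,2}<\cdots$ be the positive zeros of the Bessel function $J_\nu$, and put $\lambda_m=j_{\nu,1}^2$. We use three classical facts \cite[Chapter XV]{Wat44}:
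\[
\Gamma(\nu+1)\Big(\frac2r\Big)^{\nu}J_\nu(r)=\prod_{k\ge1}\Big(1-\frac{r^2}{j_{\nu,k}^2}\Big),\qquad
\sum_{k\ge1}\frac1{j_{\nu,k}^2}=\frac1{4(\nu+1)},\qquad
\lim_{\nu\to\infty}\frac{j_{\nu,1}}{\nu}=1 .
\]
They give $\lambda_m\le4m^2$ and $\lambda_m\sum_kj_{\nu,k}^{-2}\le m$. Define the entire function
\[
u_m(x)=4^m\,\frac{(x_1+ix_2)^m+(x_1-ix_2)^m}{2}\,\prod_{k\ge1}\Big(1-\frac{\lambda_m(x_1^2+\dots+x_d^2)}{j_{\nu,k}^2}\Big).
\]
It is real on $\R^d$, it satisfies $-\Delta u_m=\lambda_mu_m$, and it vanishes on $\partial\Omega$.

For $x\in\C^d$ we have $|u_m(x)|\le\big(4\sqrt2\,|x|\,e^{|x|^2}\big)^m$. In particular,
\begin{equation}\label{eq:uupper}
|u_m(x)|\le e^{-m}\quad\text{for }|x|\le\tfrac1{16},\qquad
|u_m(x)|\le C^m\quad\text{for }|x|\le3 .
\end{equation}

For a lower bound, let $B_m$ be the ball of radius $1/(10m)$ centered at $(\frac12-\frac1m,0,\dots,0)$. On $B_m$ we have $|x|\le1/2$ and $\operatorname{Re}(x_1+ix_2)^m\ge c\,2^{-m}$. Since $1-q\ge e^{-2q}$ for $0\le q\le1/4$, the product in the definition of $u_m$ is at least $e^{-m/2}$ there. As $2e^{-1/2}>1$, for large $m$ we get
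\begin{equation}\label{eq:ulower}
\|u_m\|_{L^2(B_m)}\ge c\,m^{-d/2}\big(2e^{-1/2}\big)^m\ge2 .
\end{equation}

\medskip
\noindent\textbf{(Step 2: cut off the eigenfunctions.)}\\
Let $\theta_m$ be the radial function of Lemma \ref{lem:cutoff}, and set
\[
\varphi_m=(1-\theta_m)u_m,\qquad
r_m=(\Delta+\lambda_m)\varphi_m=-2\nabla\theta_m\cdot\nabla u_m-u_m\Delta\theta_m .
\]
Then $\varphi_m\in H^2\cap H_0^1(\Omega)$. By Lemma \ref{lem:cutoff}(1)--(2), \eqref{eq:uupper} and \eqref{eq:ulower},
\begin{equation}\label{eq:phi}
\|\varphi_m\|\ge1,\qquad\|\varphi_m\|_{L^2(\omega)}\le Ce^{-cm^3}.
\end{equation}
In polar coordinates in the $(x_1,x_2)$-plane, $\varphi_m$ depends on the angle $\vartheta$ only through the factor $\cos m\vartheta$. Hence the functions $\varphi_m$ are mutually orthogonal.

\begin{claim}\label{claim:residual}
For $|\xi|\le2$ and $|\alpha|=k$,
\[
|\partial^\alpha r_m(\xi)|\le C^{k+1}e^{-m/2}\,w_1(k)^k .
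\]
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:residual}]
By Leibniz's rule, $\partial^\alpha r_m$ is a sum of at most $C^{k+1}$ terms $\pm\partial^\beta\theta_m\,\partial^{\beta'}u_m$ with $|\beta|+|\beta'|=k+2$.

If $|\xi|\le1/20$, we apply Cauchy's estimates to $u_m$ on the complex ball of radius $1/100$ about $\xi$, which lies in $\{|x|\le1/16\}$. By \eqref{eq:uupper} and Lemma \ref{lem:cutoff}(3), each term is at most
\[
C^{k+2}\,e^{m/10}\,e^{-m}\,w_1(k+2)^{k+2}.
\]

If $1/20\le|\xi|\le2$, we apply Cauchy's estimates to both factors on the complex ball of radius $1/200$. By \eqref{eq:uupper} and Lemma \ref{lem:cutoff}(2), each term is at most
\[
C^{k+2}\,C^m e^{-cm^3}\,(k+2)^{k+2}.
\]

Since $(k+2)^{k+2}\le w_1(k+2)^{k+2}\le C^{k+1}w_1(k)^k$, the claim follows for large $m$.
\end{proof}

\medskip
\noindent\textbf{(Step 3: define the kernel.)}\\
Put
\[
K(x,\xi)=\sum_{m\ge m_0}\frac{\varphi_m(x)\,r_m(\xi)}{\|\varphi_m\|^2}.
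\]
By \eqref{eq:phi} and Claim \ref{claim:residual}, for $\xi\in U$ and $|\alpha|=k$ we have
\[
\|\partial_\xi^\alpha K(\cdot,\xi)\|\le Ce^{-m_0/2}\big(Cw_1(k)\big)^k .
\]
Thus \textbf{(A2)$_1$} holds with $A=A(d)$, and with any prescribed $M>0$ once $m_0$ is large.

For $m\ge m_0$, let $z_m(t)=e^{-\lambda_mt}\varphi_m$. By orthogonality, the corresponding nonlocal term in \eqref{eq:adjoint} is $F=e^{-\lambda_mt}r_m$. Therefore
\[
\partial_tz_m-\Delta z_m+F=e^{-\lambda_mt}\big(-\lambda_m\varphi_m-\Delta\varphi_m+r_m\big)=0 .
\]
On the other hand, \eqref{eq:phi} gives
\[
\|z_m(T)\|\ge e^{-4m^2T},\qquad\|z_m\|_{L^2((0,T)\times\omega)}\le C\sqrt T\,e^{-cm^3}.
\]
Letting $m\to\infty$, we see that \eqref{eq:obs} fails for every $T>0$ and every constant $C_T$.
\end{proof}

\appendix

\section{A quasi-analytic cut-off lemma}

A nonzero quasi-analytic function cannot have compact support. The following approximate cut-off is obtained by truncating the classical repeated convolution \cite[Theorem 1.3.5]{Hor90} and then smoothing with a Gaussian.

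\begin{lem}\label{lem:cutoff}
For every integer $m\ge2$ there is an entire function $\theta_m$ on $\C^d$, radial and with values in $[0,1]$ on $\R^d$, such that:
\begin{itemize}
\item[(1)] $1-\theta_m\le Ce^{-cm^3}$ on $B(0,1/100)$;
\item[(2)] $|\theta_m(x+h)|\le Ce^{-cm^3}$ for $x\in\R^d$ with $|x|\ge1/20$ and $h\in\C^d$ with $|h|\le1/200$;
\item[(3)] $|\partial^\alpha\theta_m|\le e^{m/10}\big(Cw_1(|\alpha|)\big)^{|\alpha|}$ on $\R^d$ for all $\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
Let $n=m^3$, and let $\sigma_j=1/(400\,w_1(m+j))$ for $1\le j\le n$. Then
\[
\sum_{j=1}^n\sigma_j\le\frac1{400}\int_m^{m+m^3}\frac{dq}{q\log q}\le\frac{\log4}{400}\le\frac1{200}.
\]
Define
\[
\psi=\one_{B(0,1/40)}*\rho_{\sigma_1}*\cdots*\rho_{\sigma_n},\qquad
G(x)=(n/\pi)^{d/2}e^{-n(x_1^2+\dots+x_d^2)},\qquad
\theta_m=\psi*G .
\]
The function $\psi$ is radial, takes values in $[0,1]$, equals $1$ on $B(0,1/50)$, and vanishes for $|x|>3/100$.

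On $B(0,1/100)$ we have
\[
1-\theta_m\le\int_{|x|\ge1/100}G\,dx\le Ce^{-cn},
\]
which is (1).

For $x,h$ as in (2) and $x'$ in the support of $\psi$, the real part of $x+h-x'$ has norm at least $3/200$, and its imaginary part has norm at most $1/200$. Hence $|G(x+h-x')|\le Ce^{-cn}$, which gives (2).

For (3), let $k=|\alpha|\ge1$. We place one derivative on each of the first $\min\{k,n\}$ factors $\rho_{\sigma_j}$. Each of these contributes at most
\[
\|\nabla\rho_{\sigma_j}\|_{L^1}\le C/\sigma_j\le Cw_1(m+k).
\]
If $k>n$, we place the remaining derivatives on $G$ and use
\[
\|\partial^\beta G\|_{L^1}\le(2n|\beta|)^{|\beta|/2}\le(Ck)^{|\beta|}.
\]
In either case $|\partial^\alpha\theta_m|\le\big(Cw_1(m+k)\big)^k$.

Finally, $q\mapsto q^{-1}\log(e+q)$ is decreasing, so $w_1(m+k)\le(1+m/k)^2\,w_1(k)$. Moreover,
\[
\Big(1+\frac mk\Big)^{2k}\le20^{2k}\Big(1+\frac m{20k}\Big)^{2k}\le400^k\,e^{m/10}.
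\]
This proves (3).
\end{proof}

\end{document}
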